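\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dm}{\,\mathrm{d}}
\newcommand{\ein}{e_{\mathrm{in}}}
\newcommand{\eout}{e_{\mathrm{out}}}
\DeclareMathOperator{\dv}{div}

\title{Sharp calibrations and a duality gap\\ for the thermal insulation functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the minimizers of the thermal insulation functional around a ball have a calibration for all values of the parameters. This property fails for every convex polygon, and for some smooth convex bodies in every dimension $n\ge2$. We also obtain sharp minimality criteria for harmonic functions and for indicator functions of convex sets.
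\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Calibrations and duality gaps}

The energy of a free-discontinuity problem is not convex, and its Euler--Lagrange equations do not single out the minimizers. Alberti, Bouchitt\'e and Dal Maso~\cite{ABD} proposed to certify minimality with a divergence-free vector field on $\R^n\times\R$. Such a field has the same flux through the complete graphs of all competitors, and under suitable constraints this flux is a lower bound for the energy. The field is a \emph{calibration} for $u$ if the bound is attained at $u$. There is a \emph{duality gap} if the supremum of all these lower bounds is smaller than the minimal energy.

For the Mumford--Shah functional, Chambolle~\cite{Ch} proved that there is no gap in dimension one (see also~\cite{Ca}). In the plane, Carioni and Patrini~\cite{CP} recently found a gap for the boundary data of the crack-tip. For scalar non-convex problems without jumps, Bouchitt\'e and Fragal\`a~\cite{BF} developed a duality theory with no gap.

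\subsection{The thermal insulation functional}

Given a bounded open set $\Omega\subset\R^n$ and $\beta,\gamma>0$, the thermal insulation problem is to minimize
\[
E(v)=\int|\nabla v|^2\dm x+\beta\int_{J_v}(v^+)^2+(v^-)^2\dm\HH^{n-1}+\gamma^2\LL^n(\{v>0\})
\]
over $v\in SBV(\R^n)$ with $0\le v\le1$ and $v=1$ on $\Omega$. We write $v^-<v^+$ for the traces on the jump set $J_v$, and $\nu_v$ for the normal pointing towards $v^+$. Existence and the basic properties of minimizers are due to Bucur--Luckhaus~\cite{BL}, Bucur--Giacomini~\cite{BG} and Caffarelli--Kriventsov~\cite{CK}.

Labourie and Milakis~\cite{LM} built calibrations in three situations. The first is that of a harmonic function, for the functional without volume term, under a bound on $\sup|\nabla u|$ which is necessary in dimension one. The second is that of $\one_\Omega$, for which they give two sufficient conditions. The third is that of a radial solution of the Euler--Lagrange equations around the unit ball, provided that $\beta\ge n-\frac12$. They leave open whether minimizers have calibrations in general. Later, Bucur, Nahon, Nitsch and Trombetti~\cite[Theorem 2]{BNNT} proved that concentric balls are optimal when $\Omega$ also varies with fixed volume. This identifies the minimizers around a ball for all parameters, but their proof by regularity and symmetrization does not produce a calibration.

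\subsection{Summary of results}

The first part concerns the homogeneous functional. In Theorem~\ref{thm_harmonic}, we calibrate every harmonic function $u$ with $0<m\le u\le M$ which satisfies the pointwise bound
\[
|\nabla u|\le\beta\big(k+\sqrt{k^2+u^2}\big),\qquad k=\frac{mM}{M-m}.
\]
The hypothesis of~\cite[Theorem 2.1]{LM} is the same inequality with $m$ in place of $u$ on the right. The new condition is necessary and sufficient for radial functions in every dimension.

The second part concerns the full functional. In Theorem~\ref{thm_ball}, we calibrate the minimizers around a ball for all $n$, $\beta$ and $\gamma$. We also find the exact range of $\beta$ in which every radial critical point is calibrated. In Theorem~\ref{thm_convex}, we consider a convex set with minimal mean curvature $H_0$. For $\beta\ge\frac{1+\sqrt3}{2}H_0$, we show that $\one_\Omega$ is a minimizer if and only if $\gamma^2\ge\beta^2-\beta H_0$. The constant $\frac{1+\sqrt3}{2}$ is optimal.

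One could then hope that all minimizers are calibrated, at least around convex sets. Theorem~\ref{thm_gap} disproves this: \emph{every convex polygon has a duality gap for suitable parameters}. The gap is stable, so it also occurs for smooth uniformly convex bodies in every dimension $n\ge2$. The argument of~\cite{CP} exploits the singularity of the crack-tip. Ours is of a different nature: we show that two global minimizers can coexist and have crossing graphs.

The known results that we use are stated in Appendix~\ref{appendix}.

\section{The homogeneous functional}

\subsection{Statement of the criterion}

Let $A\subset\R^n$ be a bounded open set with Lipschitz boundary, and let $V$ be a bounded open neighborhood of $\overline A$. For $v\in SBV(V)$, we set
\[
E_0(v)=\int_A|\nabla v|^2\dm x+\beta\int_{J_v\cap\overline A}(v^+)^2+(v^-)^2\dm\HH^{n-1}.
\]
We call $u$ a minimizer if $E_0(u)\le E_0(v)$ whenever $v=u$ in $V\setminus\overline A$. For $u\in C^1(\overline V)$ with $0\le u\le M$ in $A$, a \emph{calibration} is a bounded, approximately regular Borel field $\phi=(\phi^x,\phi^t)$ on $\overline A\times[0,M]$, divergence-free in the interior, such that
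\begin{enumerate}
\item[(a)] $\phi^t\ge\frac14|\phi^x|^2$ for a.e.\ $x$ and all $t$;
\item[(b)] $\big|\int_{t_1}^{t_2}\phi^x(x,t)\dm t\big|\le\beta(t_1^2+t_2^2)$ for $\HH^{n-1}$-a.e.\ $x$ and all $t_1,t_2$;
\item[(a')] $\phi(x,u(x))=(2\nabla u,|\nabla u|^2)$ for a.e.\ $x$.
\end{enumerate}
A function which has a calibration is a minimizer~\cite[Appendix B]{LM}.

\begin{thm}\label{thm_harmonic}
Let $0<m<M$, and let $u\in C^1(\overline V)$ be harmonic in $A$ with $m\le u\le M$ in $A$. Define
\[
g(s)=k+\sqrt{k^2+s^2},\qquad k=\frac{mM}{M-m}.
\]
\begin{enumerate}
\item[(i)] If $|\nabla u|\le\beta g(u)$ in $A$, then $u$ has a calibration.
\item[(ii)] Assume that $u$ is a minimizer and takes only the values $m$ and $M$ on $\partial A$. Then for every regular value $s\in(m,M)$, the mean of $|\nabla u|$ over $A\cap\{u=s\}$ is at most $\beta g(s)$.
\end{enumerate}
In particular, a radial harmonic function on an annulus, with boundary values $m$ and $M$, is a minimizer if and only if $|\nabla u|\le\beta g(u)$.
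\end{thm}

The function $g$ comes from the following identity, which is checked by expanding. For $s\in[m,M]$ and $y>0$,
\begin{equation}\label{eq_identity}
\frac{m^2}{y+s-m}+\frac{M^2}{y+M-s}-(M-m)=\frac{(M-m)(s^2+2ky-y^2)}{(y+s-m)(y+M-s)}.
\end{equation}
This quantity is non-negative exactly when $y\le g(s)$, and it vanishes at $y=g(s)$.

\begin{rmk}
The condition of~\cite[Theorem 2.1]{LM} says that \eqref{eq_identity} is non-negative for $s=m$ and $y=\beta^{-1}\sup|\nabla u|$. It is thus equivalent to $\sup|\nabla u|\le\beta g(m)$. The gain can be arbitrarily large. For $u=|x|^{2-n}$ on $\{1<|x|<R\}$ with $n\ge3$, that condition requires $\beta$ to be at least of order $R^{n-2}$ as $R\to\infty$. Ours holds for all $R$ as soon as $\beta\ge n-2$.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm_harmonic}}

We write $g$ for $g(s)$. Using \eqref{eq_identity}, we define
\[
z(s)=m+\frac{m^2}{g+s-m}=M-\frac{M^2}{g+M-s},\qquad \tau(s)=\frac{mg}{g+s-m}\le m,
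\]
and, on $[m,M]\times[0,M]$,
\[
W(s,t)=\begin{cases}
z(s)-t^2/g&\text{if }0\le t\le\tau(s),\\
m+(t-m)^2/(s-m)&\text{if }\tau(s)<t\le s,\\
M-(M-t)^2/(M-s)&\text{if }s<t\le M.
\end{cases}
\]
For $t\ge m$, this is the potential of the field used for harmonic functions in~\cite[Section 4]{ABD}. The new point is its continuation below $m$.

In the last two regions, $W_s+\frac14W_t^2=0$. In the first one, since $z'=-(1+g')\tau^2/g^2$,
\[
W_s+\tfrac14W_t^2=(1+g')\frac{t^2-\tau^2}{g^2}\le0 .
\]
On $t=s$, the adjacent formulas both give $W=s$ and $W_t=2$. On $t=\tau$, they both give
\[
W=m+\frac{m^2(s-m)}{(g+s-m)^2},\qquad W_t=-\frac{2m}{g+s-m}.
\]
On each side of these two curves, $W_s=-\frac14W_t^2$. Hence $W$ is $C^1$ except at $(m,m)$ and $(M,M)$, where we set $(W_s,W_t)=(-1,2)$. Its gradient is bounded.

We claim that
\begin{equation}\label{eq_obstacle}
|W(s,t)-z(s)|\le t^2/g .
\end{equation}
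By continuity, we may assume $m<s<M$. The claim is clear for $t\le\tau$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_cs}
\frac{(t-m)^2}{s-m}+\frac{t^2}{y}\ge\frac{m^2}{y+s-m},\qquad
\frac{(M-t)^2}{M-s}+\frac{t^2}{y}\ge\frac{M^2}{y+M-s},
\end{equation}
and each inequality is an equality for one value of $t$. With $y=g$, we get $W\ge z-t^2/g$ on $[\tau,s]$ and $W\le z+t^2/g$ on $[s,M]$. The lower bound extends to $[s,M]$, where $W$ increases in $t$. The upper bound holds on $[0,m]$, where $W$ decreases in $t$. Finally, let $m\le t\le s$ and $\lambda=\frac{t-m}{s-m}\le\frac ts$. The upper bound at $t=s$ and the inequality $z\ge m$ yield
\[
W-m=\lambda^2(s-m)\le\lambda^2(z-m+s^2/g)\le z-m+t^2/g .
\]
This proves \eqref{eq_obstacle}.

We now set
\[
\phi(x,t)=\big(W_t(u,t)\nabla u,\ -W_s(u,t)|\nabla u|^2\big).
\]
As $u$ is harmonic, $\phi=(\partial_tY,-\dv_xY)$ a.e.\ with $Y=W(u,t)\nabla u$, so $\phi$ is divergence-free. It is bounded. Since $\nabla u$ vanishes at interior extrema, $\phi$ is continuous outside the $\HH^n$-null set $\partial A\times\{m,M\}$, so it is approximately regular. Properties (a) and (a') follow from the computations above. Property (b) follows from \eqref{eq_obstacle} and $|\nabla u|\le\beta g(u)$. This proves (i).

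For (ii), the level sets $\Sigma_s=A\cap\{u=s\}$ with $m<s<M$ are compact. So $q=\int_{\Sigma_s}|\nabla u|\dm\HH^{n-1}$ does not depend on the regular value $s$, and $E_0(u)=q(M-m)$ by the coarea formula. We may assume $q>0$. Let $y=q/(\beta\HH^{n-1}(\Sigma_s))$. We replace $u$ in $A$ by $\chi(u)$, where $\chi$ is affine on $[m,s)$ and on $(s,M]$, fixes $m$ and $M$, and has one-sided limits $t_1,t_2$ at $s$. The energy of this competitor is at most
\[
q\left(\frac{(t_1-m)^2}{s-m}+\frac{(M-t_2)^2}{M-s}+\frac{t_1^2+t_2^2}{y}\right).
\]
We choose $t_1,t_2$ giving equality in \eqref{eq_cs}. Minimality then shows that \eqref{eq_identity} is non-negative, that is, $y\le g(s)$.\qed

\section{The full functional}

\subsection{Definitions and statements}

Let $\Omega$ be a bounded open set with Lipschitz boundary and perimeter $P(\Omega)$. Minimizers have compact support, so we require this of all competitors. It is convenient to work with
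\[
F(v)=E(v)-\gamma^2\LL^n(\Omega),
\]
so that $F(\one_\Omega)=\beta P(\Omega)$.

\begin{defi}
A Borel field $\phi=(\phi^x,\phi^t)$ on $(\R^n\setminus\Omega)\times[0,1]$ is \emph{admissible} if it is bounded, approximately regular, divergence-free in the interior, and
\begin{enumerate}
\item[(a)] $\phi^t\ge\frac14|\phi^x|^2-\gamma^2\one_{\{t>0\}}$ for a.e.\ $x$ and all $t$;
\item[(b)] $\big|\int_{t_1}^{t_2}\phi^x(x,t)\dm t\big|\le\beta(t_1^2+t_2^2)$ for $\HH^{n-1}$-a.e.\ $x$ and all $t_1,t_2$.
\end{enumerate}
Its \emph{flux} is
\begin{equation}\label{eq_flux}
\Phi(\phi)=\int_{\R^n\setminus\Omega}\phi^x(x,v)\cdot\nabla v-\phi^t(x,v)\dm x+\int_{J_v}\int_{v^-}^{v^+}\phi^x\cdot\nu_v\dm t\dm\HH^{n-1},
\end{equation}
which does not depend on the competitor $v$. We call $\phi$ a \emph{calibration} for $u$ if $\Phi(\phi)=F(u)$. We say that $(\Omega,\beta,\gamma)$ has a \emph{gap} if $\sup_\phi\Phi(\phi)<\min F$.
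\end{defi}

By (a) and (b), the two integrands in \eqref{eq_flux} are bounded above by the bulk and surface integrands of $F(v)$. Equality holds exactly under the conditions (a') and (b') of~\cite[Definition 3.1]{LM}, so our notion of calibration is the same as theirs. A calibration for one minimizer calibrates all of them, and when there is a gap no minimizer has a calibration.

\subsubsection{Radial competitors}

Let $\Omega=B_1$ be the unit ball. For $r\ge1$, we set
\[
\Gamma(r)=\int_1^r\rho^{1-n}\dm\rho,\qquad\delta(r)=\frac1{1+\beta r^{n-1}\Gamma(r)}.
\]
For $R\ge1$, let $u_R$ be equal to $1$ in $B_1$, to $1-\beta\delta(R)R^{n-1}\Gamma(|x|)$ in $B_R\setminus B_1$, and to $0$ elsewhere. As computed in~\cite[Section 3.1.1]{LM},
\begin{align}
F(u_R)&=\beta\delta(R)P(B_R)+\gamma^2\LL^n(B_R\setminus B_1),\label{eq_radial}\\
\frac{\mathrm d}{\mathrm dR}F(u_R)&=P(B_R)\big(\gamma^2-\beta\psi(R)\big),\qquad\psi(r)=\Big(\beta-\frac{n-1}r\Big)\delta(r)^2.\label{eq_derivative}
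\end{align}
We call $R$ \emph{critical} if $\beta\psi(R)=\gamma^2$. We also define
\[
\beta_n=\frac{n-1+\sqrt{n^2-1}}2<n-\frac12 .
\]

\subsubsection{Existence and non-existence of calibrations}

\begin{thm}\label{thm_ball}
Let $\Omega=B_1$. For all $n\ge1$ and $\beta,\gamma>0$, every minimizer has a calibration, and $u_R$ has a calibration if and only if $R$ minimizes $r\mapsto F(u_r)$ on $[1,\infty)$.

If $\beta\ge\beta_n$, this is the case for every critical radius. If $\beta<\beta_n$, there are $\gamma>0$ and a critical radius $R$ such that $u_R$ is not a minimizer.
\end{thm}

In the next statement, the mean curvature $H$ is the sum of the principal curvatures.

\begin{thm}\label{thm_convex}
Let $n\ge2$, let $\Omega$ be a bounded convex open set of class $C^2$, and let $H_0=\min_{\partial\Omega}H$. If $\beta\ge\frac{1+\sqrt3}2H_0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\one_\Omega$ has a calibration;
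\item[(ii)] $\one_\Omega$ is a minimizer;
\item[(iii)] $\gamma^2\ge\beta^2-\beta H_0$.
\end{enumerate}
The constant $\frac{1+\sqrt3}2=\beta_2$ cannot be lowered for the disc.
\end{thm}

\begin{thm}\label{thm_gap}
Let $\Omega\subset\R^2$ be an open convex polygon. For every sufficiently small $\beta>0$, there is $\gamma>0$ such that $(\Omega,\beta,\gamma)$ has a gap. For $n\ge3$ and $\Lambda$ large, so does $(\Omega\times(0,\Lambda)^{n-2},\beta,\gamma)$. These gaps persist under small changes of $\beta$, of $\gamma$, and of the body among convex sets with the Hausdorff distance.
\end{thm}

Thus the planar convex bodies whose minimizers are calibrated for all $\beta$ and $\gamma$ form a nowhere dense set, although this set contains the discs. By approximation, there are also smooth uniformly convex bodies, in every dimension $n\ge2$, which have a gap for a non-empty open set of parameters.

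\subsection{Proof of Theorem~\ref{thm_ball}}

We use the value function of a one-dimensional problem as a potential. For problems without jumps, this dynamic programming idea appears in~\cite{BF}. The construction will also serve for Theorem~\ref{thm_convex}.

Let $\omega(s)=(1+\kappa s)^N$ with $\kappa,N\ge0$. For $s,h\ge0$, we define
\[
\mathcal R(s,h)=\int_s^{s+h}\frac1\omega+\frac1{\beta\omega(s+h)},\qquad
f_h(s,t)=\frac{t^2}{\mathcal R(s,h)}+\gamma^2\int_s^{s+h}\omega .
\]
For the weight $\omega$, this is the least cost of starting from the value $t$ at $s$ and jumping to $0$ at $s+h$.

\begin{prop}\label{prop_value}
Let $\Omega$ be a bounded convex open set of class $C^2$, and let $d$ be the signed distance to $\partial\Omega$, positive outside. If $\Delta d\ge\omega'(d)/\omega(d)$ outside $\Omega$, there is an admissible field with
\[
\Phi(\phi)=P(\Omega)\min_{h\ge0}f_h(0,1).
\]
\end{prop}

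\begin{proof}
Let $K=[0,\beta/\gamma^2]$ and $W=\min_{h\in K}f_h$. For $s\ge0$, $0\le t\le1$ and $h\ge\beta/\gamma^2$, we have $f_h\ge\beta\omega(s)\ge f_0$. So $W$ is also the minimum over all $h\ge0$, and
\begin{equation}\label{eq_Wbound}
0\le W(s,t)\le f_0(s,t)=\beta\omega(s)t^2 .
\end{equation}
We call $h\in K$ \emph{active} at a point where $f_h=W$. We put
\[
g_h(x,t)=f_h(d(x),t),\qquad w=\min_{h\in K}g_h,\qquad\xi=\frac{\nabla d}{\omega(d)}.
\]
In a neighborhood of $(\R^n\setminus\Omega)\times[0,1]$, the function $w$ is locally Lipschitz and $\xi$ is $C^1$. By assumption, $\dv\xi\ge0$ outside $\Omega$. Let $p=(p^x,p^t)$ be the gradient of $g_h$ for the smallest active $h$. This is a Borel field, and we define
\[
\phi=\big(-p^t\xi,\ p^x\cdot\xi+w\dv\xi\big).
\]
Uniformly for $h\in K$, the function $f_h$ and its gradient are $O(\omega(s))$. As $\Delta d$ is bounded outside $\Omega$, the field $\phi$ is bounded.

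An active $g_h$ touches $w$ from above. Therefore $p=\nabla w$ a.e., and for every $x$ we have $p^t=\partial_tw$ for a.e.\ $t$. The first fact gives $\phi=(-\partial_t(w\xi),\dv_x(w\xi))$ a.e., so $\phi$ is divergence-free. The second fact and \eqref{eq_Wbound} give (b).

At $t=0$, only $h=0$ is active and $\phi=0$. In general, an active $h$ satisfies $\partial_hf_h\ge0$. Since $\partial_s\mathcal R=\partial_h\mathcal R-1/\omega(s)$, we get
\[
\frac{\partial_sf_h}{\omega(s)}=\frac{\partial_hf_h}{\omega(s)}+\frac{(\partial_tf_h)^2}{4\omega(s)^2}-\gamma^2\ge\frac14|\phi^x|^2-\gamma^2 .
\]
The left-hand side is $p^x\cdot\xi\le\phi^t$, so (a) holds.

For approximate regularity, let $\mathcal M\subset\R^{n+1}$ be a Lipschitz hypersurface. At $\HH^n$-a.e.\ point $z\in\mathcal M$ of the domain, $\mathcal M$ has a normal $\nu=(\nu^x,\nu^t)$ and $w|_{\mathcal M}$ is differentiable. Then the tangential part of $\nabla g_h(z)$ is the same for all $h$ active at $z$. We have
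\[
\phi\cdot\nu=p\cdot(\nu^t\xi,-\nu^x\cdot\xi)+\nu^tw\dv\xi,
\]
and the vector $(\nu^t\xi,-\nu^x\cdot\xi)$ is orthogonal to $\nu$. By compactness of $K$, every cluster value of $p(z')$ as $z'\to z$ is of the form $\nabla g_h(z)$ with $h$ active at $z$. Hence $\phi(z')\cdot\nu\to\phi(z)\cdot\nu$.

Finally, \eqref{eq_flux} with $v=\one_\Omega$ gives $\Phi(\phi)=P(\Omega)W(0,1)$.
\end{proof}

For the ball, we take $\kappa=1$ and $N=n-1$. By \eqref{eq_radial}, $P(B_1)f_h(0,1)=F(u_{1+h})$. Therefore
\[
\min_{R\ge1}F(u_R)=\Phi(\phi)\le\min F,
\]
which proves the first part of the theorem.

For the second part, let $y=\beta r-N$. One computes
\begin{equation}\label{eq_psi}
\frac{\delta'}\delta=-\frac{N+y\delta}r,\qquad\frac{r^2\psi'}{\delta^2}=N-2Ny-2y^2\delta .
\end{equation}
Assume $\beta\ge\beta_n$. Then $y>0$ on $[1,\infty)$, and the last expression equals $N-2\beta(\beta-N)\le0$ at $r=1$. It is negative when $y\ge\frac12$. It decreases as long as $y\le\frac12$, because the logarithmic derivative of $y^2\delta$ is at least $2\beta/y-\beta>0$. So $\psi$ is decreasing, and by \eqref{eq_derivative} a critical radius minimizes $F(u_r)$.

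Assume $\beta<\beta_n$, so that $N\ge1$. For $R$ slightly larger than $\max(1,N/\beta)$, we have $\psi(R)>0$ and, by \eqref{eq_psi}, $\psi'(R)>0$. With $\gamma^2=\beta\psi(R)$, this radius is critical and is a strict local maximum of $F(u_r)$.\qed

\subsection{Proof of Theorem~\ref{thm_convex}}

We know that (i) implies (ii). That (ii) implies (iii) is the usual first variation. Let $\eta\in C^1(\partial\Omega)$ be non-negative and let $\nu$ be the outer normal. We set $v=1-\beta d$ on the layer $\{x+s\nu(x):x\in\partial\Omega,\ 0<s<\varepsilon\eta(x)\}$, and $v=0$ elsewhere outside $\Omega$. The outer surface has area element $1+\varepsilon\eta H+o(\varepsilon)$, so
\[
F(v)=\beta P(\Omega)+\varepsilon\int_{\partial\Omega}(\gamma^2-\beta^2+\beta H)\eta\dm\HH^{n-1}+o(\varepsilon).
\]
As $\eta$ is arbitrary, (iii) follows.

Now assume (iii). Since the principal curvatures satisfy $0\le\kappa_i\le H$,
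\[
\Delta d=\sum_i\frac{\kappa_i}{1+\kappa_id}\ge\frac H{1+Hd}\ge\frac{H_0}{1+H_0d}.
\]
So Proposition~\ref{prop_value} applies with $\omega(s)=1+H_0s$. Let $D(h)=1+\beta\omega(h)\int_0^h1/\omega$, and note that $D(h)\ge1+\beta h$. We compute
\[
\partial_hf_h(0,1)=\omega(h)\left[\gamma^2-\frac{\beta}{D(h)^2}\Big(\beta-\frac{H_0}{1+H_0h}\Big)\right].
\]
The assumption $\beta\ge\beta_2H_0$ means that $H_0^2\le2\beta(\beta-H_0)$. Therefore
\[
\beta-\frac{H_0}{1+H_0h}\le\beta-H_0+H_0^2h\le(\beta-H_0)(1+2\beta h)\le(\beta-H_0)D(h)^2 .
\]
By (iii), $f_h(0,1)$ is non-decreasing in $h$. Thus $\Phi(\phi)=\beta P(\Omega)=F(\one_\Omega)$, which is (i).

Finally, take the unit disc with $1<\beta<\beta_2$ and $\gamma^2=\beta^2-\beta$. Then (iii) holds, but $\psi'(1)>0$ by \eqref{eq_psi}. So $F(u_R)<F(u_1)$ for $R$ slightly larger than $1$.\qed

\subsection{Proof of Theorem~\ref{thm_gap}}

Here is the idea. For small $\beta$, a minimizer around a polygon either carries a thin lens on each side or has a very large support. For a suitable $\gamma$, both kinds occur. The heat flux $|\nabla v|$ on the sides is almost uniform for the first kind, while for the second kind it follows the harmonic measure. The two flux densities have almost the same mean, so the two graphs cross inside a lens.

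\subsubsection{Crossing graphs}

We first put the classical cut-and-paste argument in a stable form. An \emph{obstruction} consists of
\begin{itemize}
\item two competitors $u,v$ and a Lipschitz open set $D\subset\subset\R^n\setminus\overline\Omega$ on which they are positive and of class $H^1$,
\item two functions $w_1,w_2\in H^1(D;[0,1])$ with the same inner traces on $\partial D$ as $\min(u,v)$ and $\max(u,v)$,
\end{itemize}
such that
\begin{equation}\label{eq_obstruction}
E(u)+E(v)-\mathcal G<2\min E,\qquad\mathcal G=\int_D|\nabla u|^2+|\nabla v|^2-|\nabla w_1|^2-|\nabla w_2|^2\dm x .
\end{equation}

\begin{lem}\label{lem_obstruction}
Let $\Omega$ be convex and assume that $(\Omega,\beta,\gamma)$ has an obstruction. Then it has a gap. Moreover, all nearby triples with a convex body have an obstruction, and so does $(\Omega\times(0,\Lambda)^j,\beta,\gamma)$ for $j\ge1$ and $\Lambda$ large.
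\end{lem}

\begin{proof}
Let $\phi$ be admissible and set $\Phi_D(w)=\int_D\phi^x(x,w)\cdot\nabla w-\phi^t(x,w)\dm x$. This depends only on the trace of $w$. Hence, using (a),
\begin{align*}
\Phi_D(u)+\Phi_D(v)&=\Phi_D(\min(u,v))+\Phi_D(\max(u,v))\\
&=\Phi_D(w_1)+\Phi_D(w_2)\le\int_D|\nabla w_1|^2+|\nabla w_2|^2+2\gamma^2\dm x .
\end{align*}
We add \eqref{eq_flux} for $u$ and for $v$, and use (a) and (b) outside $D$. This gives $2\Phi(\phi)\le F(u)+F(v)-\mathcal G$, so there is a gap.

Next, assume $0\in\Omega$ and let $\lambda>1$. A sufficiently close triple satisfies $\lambda^{-1}\Omega\subset\Omega'\subset\lambda\Omega$ and $\beta'/\beta,\gamma'/\gamma\in[\lambda^{-1},\lambda]$. Dilation by $\lambda$ maps the competitors of either problem to competitors of the other, and multiplies their energy by at most $\lambda^{n+2}$. It multiplies $\mathcal G$ by $\lambda^{n-2}$. For $\lambda$ close to $1$, the dilated objects therefore satisfy \eqref{eq_obstruction} for the new triple.

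Finally, let $K=(0,\Lambda)^j$. By slicing, the minimal energy for $\Omega\times K$ is at least $\Lambda^j\min E$. We use the competitors $u(x)\one_K(z)$ and $v(x)\one_K(z)$, the set $D\times K$, and the functions
\[
\chi w_1+(1-\chi)\min(u,v),\qquad\chi w_2+(1-\chi)\max(u,v),
\]
where $\chi(z)=\min(1,\operatorname{dist}(z,\partial K))$. The left-hand side of \eqref{eq_obstruction} becomes $\Lambda^j(E(u)+E(v)-\mathcal G)+O(\Lambda^{j-1})$.
\end{proof}

It remains to find an obstruction for a convex polygon $\Omega$.

\subsubsection{Coordinates and parameters}

Let $P=P(\Omega)$. The planar problem is invariant under $(\Omega,\beta,\gamma)\mapsto(\lambda\Omega,\beta/\lambda,\gamma/\lambda)$. After such a scaling, the Schwarz--Christoffel formula~\cite[Section 4.4]{DT} gives a conformal map $\Psi$ from $\{|\zeta|>1\}$ onto $\R^2\setminus\overline\Omega$ with
\[
\Psi'(\zeta)=\prod_j(1-e^{i\theta_j}/\zeta)^{\alpha_j},\qquad0<\alpha_j<1,\qquad\sum_j\alpha_j=2 .
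\]
We give the point $\Psi(e^{s+i\theta})$ the coordinates $(s,\theta)$. They extend smoothly across the open sides. We write $G$ for the function $s$, extended by $0$ on $\overline\Omega$, and we call the curves $\theta=\text{constant}$ \emph{rays}. The conformal factor is
\[
b(s,\theta)=\frac1{|\nabla G|}=\prod_j\big(2\cosh s-2\cos(\theta-\theta_j)\big)^{\alpha_j/2}.
\]
It increases in $s$ and satisfies $|b-e^s|\le3$. With $b_0=b(0,\cdot)$ and $\alpha=\max\alpha_j<1$,
\begin{equation}\label{eq_b0}
\int_0^{2\pi}b_0\dm\theta=P,\qquad\LL^1(\{b_0<t\})\le Ct^{1/\alpha}.
\end{equation}
As $b_0$ is continuous and vanishes at the vertices, some open side contains a compact segment $I$ such that
\begin{equation}\label{eq_signs}
b_0-\frac P{2\pi}\ \text{ takes both signs on }I .
\end{equation}
Near a side, we use Cartesian coordinates $(x,y)$ in which the side is $(-\ell,\ell)\times\{0\}$ and $\Omega\subset\{y<0\}$. On the side containing $I$, we regard $I$ as an interval and $b_0$ as a function of $x$, and we set
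\[
\eta=\tfrac14\min_I(\ell^2-x^2),\qquad Q=I\times[0,\eta\beta].
\]

We parametrize $\gamma$ by
\[
\gamma=ae^{-L},\qquad L=\frac1a,\qquad a\in\mathcal I_\beta=\Big[\frac{\beta P}{4\pi},\frac{\beta P}\pi\Big].
\]
From now on $\beta$ is small. The symbols $O$ and $o$ refer to $\beta\to0$, uniformly in $a\in\mathcal I_\beta$ and in the minimizer under consideration. Comparison with $\one_\Omega$ and with $(1-aG)_+$ gives
\begin{equation}\label{eq_upper}
\min F\le\beta P,\qquad\min F\le2\pi\big(a+\tfrac12a^2\big)+O(\beta^4).
\end{equation}
For a minimizer $v$, let $\mu$ be the measure $((v^+)^2+(v^-)^2)\HH^1$ on $J_v$. Its mass is at most $P$. We fix $S$ such that $e^S-3>12P$. We say that $v$ is \emph{thin} if $v=0$ a.e.\ on $\{G>S+1\}$, and \emph{thick} otherwise.

We will restrict $v$ to rays, level curves of $G$, and horizontal or vertical segments. We always discard the negligible family of curves on which the slicing theorems~\cite[Section 3.11]{AFP} fail. On the other curves, $v$ is piecewise $H^1$ and jumps exactly at the points of $J_v$, with one-sided limits $v^\pm$. A curve issued from $\partial\Omega$ starts with the value $1$, and a jump at its initial point is counted. The following observation will be used three times.
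\begin{itemize}
\item[$(*)$] Suppose that, on a curve with bounded parameter interval, $\int|v'|^2=o(1)$, the sum of $(v^+)^2+(v^-)^2$ over the jumps is less than $\frac14$, and $v=1-o(1)$ at some point. Then $v$ has no jump on this curve.
\end{itemize}
Indeed, the first jump met from that point would have a trace larger than $\frac12$.

For both kinds of minimizers, and for a suitable function $q$, we are going to prove that
\begin{equation}\label{eq_box}
\begin{gathered}
\mu(Q)+\int_Q|\nabla v|^2=O(\beta^2),\\
1-v(x,y)=q(x)y+o(\beta^2)\quad\text{on $Q$ outside a set of area $o(\beta)$.}
\end{gathered}
\end{equation}

\subsubsection{Thin minimizers}

\begin{lem}\label{lem_thin}
A thin minimizer satisfies $F(v)\ge\beta P-o(\beta)$, and \eqref{eq_box} holds with $q=\beta$.
\end{lem}

\begin{proof}
We use a field of the form $\phi^x=-2\beta tZ(x)$, as in~\cite[Section 3.2]{LM}, with $Z$ adapted to circular lenses. The exterior of $\Omega$ is divided into half-strips over the sides and sectors at the vertices. On a half-strip $(-\ell,\ell)\times[0,\infty)$, let
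\[
h(x)=\frac{\sqrt{1-\beta^2x^2}-\sqrt{1-\beta^2\ell^2}}\beta,\qquad\tau=(h(x)-y)_+,\qquad\varphi=c_0x\tau^2,
\]
\[
Z_0=\big(\beta x,\sqrt{1-\beta^2x^2}\big),\qquad Z=Z_0+(\varphi_y,-\varphi_x).
\]
We have $\frac\beta2(\ell^2-x^2)\le h=O(\beta)$, $\dv Z=\beta$ and $|\nabla\varphi|\le Cc_0\tau$. Moreover,
\[
Z_0\cdot(\varphi_y,-\varphi_x)=-\sqrt{1-\beta^2x^2}\,(\varphi_x+h'\varphi_y)=-c_0\sqrt{1-\beta^2x^2}\,\tau^2 .
\]
So we can fix $c_0>0$, depending only on $\Omega$, such that
\begin{equation}\label{eq_Z}
c_0\tau^2\le1-|Z|^2\le2c_0\tau^2 .
\end{equation}
On each wall $x=\pm\ell$, the field $Z$ is a constant unit vector which makes an angle $O(\beta)$ with the wall. In a sector, with polar coordinates $(r,\vartheta)$ at the vertex, we set $Z=\cos\chi\,e_r+\sin\chi\,e_\vartheta$, where $\chi(\vartheta)$ is affine and matches the values on the two walls. Then $\chi$ and $\chi'$ are $O(\beta)$, so
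\[
\dv Z=\frac{(1+\chi')\cos\chi}r\ge\beta\quad\text{on the part of the sector where }G\le S+1 .
\]
The field $Z$ is locally Lipschitz away from the vertices, and $|Z|\le1$.

Let $w$ be a competitor of finite energy, and let $\nu$ be the outer normal of $\Omega$. We apply the divergence theorem to $w^2Z$, with a cut-off around the vertices whose contribution vanishes in the limit since $Z$ is bounded. We obtain
\begin{multline}\label{eq_excess}
F(w)-\beta\int_{\partial\Omega}Z\cdot\nu=\int_{\R^2\setminus\Omega}|\nabla w+\beta wZ|^2+\beta w^2(\dv Z-\beta|Z|^2)+\gamma^2\one_{\{w>0\}}\\
+\beta\int_{J_w}(w^+)^2(1+Z\cdot\nu_w)+(w^-)^2(1-Z\cdot\nu_w)\dm\HH^1 .
\end{multline}
For $w=v$, all the terms on the right are non-negative because $v$ is thin. As $Z\cdot\nu=1+O(\beta)$, we get $F(v)\ge\beta P-O(\beta^2)$.

Now take $w=1-\beta y$ on each lens $\{0<y<h(x)\}$, and $w=0$ elsewhere outside $\Omega$. On $J_w$, we have $w^-=0$ and $\nu_w=-Z$, so the last integral in \eqref{eq_excess} vanishes. The bulk integrand is $O(\beta^4)$ on the lenses, whose area is $O(\beta)$. Since $F(v)\le F(w)$, we deduce
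\[
\int_{\R^2\setminus\Omega}|\nabla v+\beta vZ|^2+\beta\int(1-|Z|)\dm\mu=O(\beta^5).
\]
On $Q$ we have $\tau\ge\eta\beta$, so \eqref{eq_Z} gives the first line of \eqref{eq_box}.

For $x\in I$ outside a set of length $O(\beta)$, we have $\int_0^{\eta\beta}|\nabla v+\beta vZ|^2\dm y\le\beta^4$ and $(*)$ applies to $\{x\}\times[0,\eta\beta]$. On such a segment, $v$ is continuous and equal to $1-O(\beta^2)$, and $Z=(0,1)+O(\beta)$. Integrating $\partial_yv$, we find $1-v=\beta y+O(\beta^{5/2})$.
\end{proof}

\subsubsection{Thick minimizers}

The next lemma is a variant of the truncation arguments in~\cite[Theorem 3.2]{CK} and~\cite[Section 3]{BNNT}.

\begin{lem}\label{lem_cut}
Let $v$ be a minimizer and let $s_*\in(S,S+1)$. Suppose that, at $\HH^1$-a.e.\ point of $\{G=s_*\}$, the function $v$ has an approximate limit which is at most $1-3\beta^{1/4}$. Then $v$ is thin.
\end{lem}

\begin{proof}
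Let $B=\{G<s_*\}$, $r_0=\beta^{1/4}$ and $t_0=1-2r_0$. For $0<r<r_0$, we set
\[
A_r=B\cap\{t_0-r<v\le t_0+r\},\qquad f(r)=\int_{A_r}|\nabla v|=\int_{t_0-r}^{t_0+r}p(t)\dm t,
\]
where $p(t)=\HH^1(B\cap\partial^*\{v>t\}\setminus J_v)$. For a.e.\ $r$, the set $A_r$ has finite perimeter. It has density zero at $\HH^1$-a.e.\ point of $\partial B$, so $\HH^1(\partial^*A_r\setminus J_v)\le f'(r)$.

We compare $v$ with $v\one_{\R^2\setminus A_r}$. On $\partial^*A_r\cap J_v$, a trace at least $\frac12$ is replaced by $0$. Hence
\[
\int_{A_r}|\nabla v|^2+\frac\beta4\HH^1(\partial^*A_r\cap J_v)\le\beta f'(r).
\]
Thus $P(A_r)\le5f'(r)$, and the isoperimetric inequality gives $\LL^2(A_r)\le2f'(r)^2$. By Cauchy--Schwarz, $f^2\le2\beta(f')^3$. If $f$ were positive on $(0,r_0)$, integration would give $f(r_0)\ge r_0^3/(54\beta)=\beta^{-1/4}/54$. This contradicts $f^2\le\LL^2(B)\beta P$.

So there is $t$ near $t_0$ such that $\{v>t\}$ has finite perimeter and $p(t)=0$. Multiplying $v$ by $\one_{B\cap\{v>t\}}$ then creates no new jump and increases none of the three terms of the energy. By minimality, the volume term is unchanged. Hence $v=0$ a.e.\ outside $B$.
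\end{proof}

\begin{lem}\label{lem_thick}
A thick minimizer satisfies $F(v)\ge2\pi a-o(\beta)$, and \eqref{eq_box} holds with $q=a/b_0$. Moreover,
\begin{equation}\label{eq_volume}
\LL^2(\{v>0\}\cap\{G>S+1\})\ge P^2 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: a level curve without jumps.} We have $|\nabla G|<1/(12P)$ on $\{G>S\}$. By the coarea formula and Chebyshev's inequality, there is $s_*\in(S,S+1)$ such that, on $\Sigma=\{G=s_*\}$,
\begin{equation}\label{eq_curve}
\int_0^{2\pi}v_\theta^2(s_*,\theta)\dm\theta\le3\iint v_\theta^2\dm s\dm\theta\le3\beta P,\qquad\sum_{J_v\cap\Sigma}(v^+)^2+(v^-)^2<\frac14 .
\end{equation}
By Lemma~\ref{lem_cut} and $(*)$, the function $c(\theta)=v(s_*,\theta)$ is continuous, and
\[
\varepsilon:=\max(1-c)=O(\beta^{1/4}).
\]
We split the energy along a ray into
\begin{align*}
\ein(\theta)&=\int_0^{s_*}v_s^2\dm s+\beta\sum_{0\le s\le s_*}b\,\big((v^+)^2+(v^-)^2\big),\\
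\eout(\theta)&=\int_{s_*}^\infty v_s^2+\gamma^2b^2\one_{\{v>0\}}\dm s+\beta\sum_{s>s_*}b\,\big((v^+)^2+(v^-)^2\big),
\end{align*}
where the sums run over the jumps. If $T$ is the unit tangent to the rays, then
\begin{equation}\label{eq_slicing}
F(v)\ge\int_0^{2\pi}(\ein+\eout)\dm\theta+X_0,\qquad X_0=\iint v_\theta^2\dm s\dm\theta+\beta\int(1-|\nu_v\cdot T|)\dm\mu .
\end{equation}
We will use the following consequence of Cauchy--Schwarz: for $w\in H^1(s_1,s_2)$ and $B>0$,
\begin{equation}\label{eq_resistance}
\int_{s_1}^{s_2}(w')^2+Bw(s_2)^2\ge\frac{w(s_1)^2}{s_2-s_1+1/B}.
\end{equation}

\emph{Step 2: the outer part.} The function $v$ has compact support and its positive values are bounded away from $0$. So each ray has a first jump $\sigma>s_*$, and $v>0$ on $(s_*,\sigma)$. By \eqref{eq_resistance},
\begin{equation}\label{eq_out1}
\eout\ge\frac{c^2}\rho+\gamma^2\int_{s_*}^\sigma b^2\dm s,\qquad\rho=\sigma-s_*+\frac1{\beta b(\sigma,\theta)}.
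\end{equation}
If $\sigma\le S+2$, then $\rho\le2+1/(12\beta P)$ and $\eout\ge\beta P$. By \eqref{eq_upper}, these rays have measure at most $1$. As $b>12P$ on $\{G>S\}$, the other rays give \eqref{eq_volume}.

Next, we claim that
\begin{equation}\label{eq_out2}
e^{-2L}\int_{s_*}^\sigma b^2\dm s+L-\sigma-\frac1{\beta b(\sigma,\theta)}\ge\frac12-O(\beta^2).
\end{equation}
If $\sigma\le L/2$, this follows from $1/(\beta b)\le1/(12\beta P)\le L/(12\pi)$. If $\sigma\ge L/2$, then $1/(\beta b)=O(\beta^2)$, and $\int_{s_*}^\sigma b^2\ge\frac12e^{2(\sigma-\lambda)}$ with $\lambda=O(e^{-L/2})$. The claim then follows from $\frac12e^{2t}\ge\frac12+t$ with $t=\sigma-\lambda-L$.

We insert $c^2/\rho\ge2ac-a^2\rho$ in \eqref{eq_out1} and use \eqref{eq_out2} multiplied by $a^2$. We get
\begin{equation}\label{eq_out}
\eout\ge a+\tfrac12a^2-2a(1-c)+a^2s_*-O(\beta^4).
\end{equation}

\emph{Step 3: the inner part.} Let $\Theta$ be the set of rays which have a jump in $[0,s_*]$. For $\theta\notin\Theta$,
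\[
\ein-2a(1-c)+a^2s_*=\int_0^{s_*}(v_s+a)^2\dm s=:j(\theta).
\]
For $\theta\in\Theta$, we apply \eqref{eq_resistance} up to the first jump. As $b\ge b_0$, this gives $\ein\ge\frac12\beta b_0$. Therefore
\[
\ein-2a(1-c)\ge\tfrac12\ein-\big(2a\varepsilon-\tfrac14\beta b_0\big)_+ .
\]
By \eqref{eq_b0}, the integral of the last term is $O(\beta\varepsilon^{1+1/\alpha})$. This is $o(\beta\varepsilon^2)$ because $\alpha<1$. We set
\[
X=X_0+\int_{\Theta^c}j\dm\theta+\frac12\int_\Theta\ein\dm\theta .
\]
Then \eqref{eq_slicing} and \eqref{eq_out} give
\[
F(v)\ge2\pi\big(a+\tfrac12a^2\big)+X-o(\beta\varepsilon^2)-O(\beta^4).
\]
This proves the lower bound on $F(v)$. Together with \eqref{eq_upper}, it also shows that
\begin{equation}\label{eq_X}
X\le o(\beta\varepsilon^2)+O(\beta^4).
\end{equation}

\emph{Step 4: conclusion.} We have $\int_\Theta b_0\le4X/\beta=o(1)$, so $\LL^1(\Theta)=o(1)$. Hence some $\theta\notin\Theta$ satisfies $j(\theta)\le X$, and then $1-c(\theta)\le as_*+\sqrt{s_*X}$. By \eqref{eq_curve}, the oscillation of $c$ is at most $\sqrt{6\pi X}$. Thus $\varepsilon\le C(\beta+\sqrt X)$. With \eqref{eq_X}, this yields
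\[
\varepsilon=O(\beta),\qquad X=o(\beta^3).
\]
The definition of $X$ gives $\beta\mu(\{G<s_*\})\le2X$ and $\int_{\{G<s_*\}}|\nabla v|^2\le C(a^2+X)$. This proves the first line of \eqref{eq_box}.

Outside a set of rays of measure $o(1)$, we have $\theta\notin\Theta$ and $j(\theta)=o(\beta^3)$. On such a ray,
\[
|1-v-as|\le\sqrt{s\,j(\theta)}=o(\beta^2)\quad\text{for }s=O(\beta).
\]
The coordinates $(s,\theta)$ are smooth near $I$, so the discarded rays meet $Q$ in a set of area $o(\beta)$. As $G=y/b_0(x)+O(y^2)$ on $Q$, the second line of \eqref{eq_box} follows.
\end{proof}

\subsubsection{End of the proof}

Fix a small $\beta$. Consider the set of $a\in\mathcal I_\beta$ for which there is a thin minimizer, and the set for which there is a thick one. They cover $\mathcal I_\beta$. Both are closed, by the compactness property in Appendix~\ref{appendix} and, for the second set, by \eqref{eq_volume}.

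By \eqref{eq_upper} and Lemmas~\ref{lem_thin} and~\ref{lem_thick}, we have $2\pi a\ge\beta P-o(\beta)$ on the first set and $2\pi a\le\beta P+o(\beta)$ on the second. So neither set is the whole interval, and by connectedness they intersect. We obtain a value
\[
a=\frac{\beta P}{2\pi}+o(\beta)
\]
for which there are both a thin minimizer $u$ and a thick minimizer $v$.

By \eqref{eq_box} and Chebyshev's inequality, we can choose $y\in(\eta\beta/2,\eta\beta)$ such that, on $I\times\{y\}$, both expansions hold outside a set of length $o(1)$ and $(*)$ applies to $u$ and to $v$. So this segment meets neither $J_u$ nor $J_v$. The jump sets are essentially closed, so we can choose $y$ such that it does not meet their closures either. Outside a set of length $o(1)$, we have
\[
u-v=\beta y\Big(\frac P{2\pi b_0(x)}-1+o(1)\Big).
\]
By \eqref{eq_signs}, $u-v$ takes both signs on the segment.

Let $D$ be an open rectangle containing the segment, with closure disjoint from $\overline\Omega\cup\overline{J_u}\cup\overline{J_v}$. The functions $u,v$ belong to $H^1(D)$, take their values in $\{0\}\cup[\delta_0,1]$ for some $\delta_0>0$, and do not vanish identically. Hence they are positive in $D$, and harmonic by minimality.

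The function $\max(u,v)-u$ vanishes on a non-empty open subset of $D$ but not on all of $D$. So $\max(u,v)$ is not harmonic. Let $w_1,w_2$ be the harmonic replacements of $\min(u,v)$ and $\max(u,v)$ in $D$. Then $\mathcal G>0$, and \eqref{eq_obstruction} holds because $u$ and $v$ are both minimizers. Lemma~\ref{lem_obstruction}, applied to $\Omega$ and then to the products, proves Theorem~\ref{thm_gap}.\qed

\appendix

\section{Known results}\label{appendix}

\textbf{Fluxes.} A bounded field $\phi$ on a subset of $\R^{n+1}$ is \emph{approximately regular}~\cite[Definition 2.1]{ABD} if the following holds for every Lipschitz hypersurface $\mathcal M$. At $\HH^n$-a.e.\ point $z\in\mathcal M$ of the domain, the function $\phi\cdot\nu_{\mathcal M}(z)$ has approximate limit $\phi(z)\cdot\nu_{\mathcal M}(z)$.

If such a field is divergence-free, its flux through the complete graph of an $SBV$ function over a bounded Lipschitz open set depends only on the boundary trace of the function~\cite[Lemmas 2.10 and 2.12]{ABD}. Once the jumps on $\partial\Omega$ are included, it follows that \eqref{eq_flux} does not depend on $v$~\cite[Appendix B]{LM}. The flux is well defined in $[-\infty,\infty)$ because $\phi^t(x,0)\ge0$.

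\medskip
\noindent\textbf{Minimizers.} Minimizers exist~\cite[Theorem 4.2]{CK}. The density estimate~\cite[Theorem 5.1]{CK} implies that their jump sets are essentially closed, that is, $\HH^{n-1}(\overline{J_v}\setminus(J_v\cup\overline\Omega))=0$.

A competitor $v$ is an \emph{inward minimizer} if $F(v)\le F(v\one_A)$ for every set of finite perimeter $A\supset\Omega$. Fix a ball $B\supset\Omega$. By~\cite[Theorem 3.2 and Corollary 3.3]{CK}, there is $\delta_0>0$, depending on $\Omega$, $B$, $\beta$ and $\gamma$, such that every inward minimizer with $F(v)\le2F(\one_B)$ takes its values in $\{0\}\cup[\delta_0,1]$ and is supported in $B_{1/\delta_0}$. In particular, $\HH^{n-1}(J_v)<\infty$.

\medskip
\noindent\textbf{Compactness.} Fix a convex $\Omega$ and $\beta,\gamma_0>0$. A minimizer for $\gamma\ge\gamma_0$ is an inward minimizer for $\gamma_0$, with $F(v)\le\beta P(\Omega)\le F(\one_B)$. So one constant $\delta_0$ serves for all $\gamma\ge\gamma_0$.

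Let $v_i$ be minimizers for $\gamma_i\to\gamma>0$. By $SBV$ compactness and lower semicontinuity~\cite[Proposition 2.2]{CK}, a subsequence converges in $L^1$ to a minimizer $v$ for $\gamma$. Since all the values lie in $\{0\}\cup[\delta_0,1]$, we also have $\one_{\{v_i>0\}}\to\one_{\{v>0\}}$ in $L^1$ along this subsequence.

\end{document}
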